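\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\tors}{{\mathrm{tors}}}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Local Andr\'e-Oort by linearizing Frobenius]{Local Andr\'e-Oort for the
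universal abelian variety by linearizing Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Scanlon. Let $\cX$ be the universal
abelian variety over $\cA_{g,1,n}$, where $n \geq 3$, let $p \nmid n$ be a prime,
and let $R$ be a finite extension of the Witt vectors of $\FF_p^{\mathrm{alg}}$.
The theorem says that an irreducible subvariety of $\cX_\CC$ is special if the
$R$-rational torsion points of canonical lifts are Zariski dense in it.
Near a general such point the subvariety is preserved by a Frobenius
endomorphism. This endomorphism is linear in suitable complex coordinates, and the
sizes of its eigenvalues force the subvariety to be linear too.
Moonen's theorem for $\cA_{g,1,n}$ is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

According to the conjecture of Andr\'e and Oort~\cite{Andre, Oort}, the special
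subvarieties of a pure or mixed Shimura variety are the only irreducible
subvarieties in which special points are Zariski dense. In its local form one fixes
a prime $p$ and admits only the special points which come from canonical lifts at
$p$. Moonen~\cite{Moonen2} proved the local form for the moduli space
$\cA = \cA_{g,1,n}$ of principally polarized abelian varieties with level
structure, and Yafaev~\cite{Yafaev} extended that result to other Shimura varieties
by a different method. Scanlon~\cite{Scanlon} proved it for the universal
abelian variety $\pi:\cX \to \cA$. There the admissible points, called $R$-special,
are the torsion points of canonical lifts which are rational over a fixed finite
extension $R$ of the Witt vectors of $\FF_p^{\mathrm{alg}}$.

Scanlon treats the fibres of $\pi$ with the dichotomy theorem for difference
fields~\cite{ChHr}, for which~\cite{PiRo} offers an algebraic substitute. After a
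series of reductions he concludes with Moonen's theorem, a second prime, and a density
theorem for Hecke orbits~\cite{EdYa}. Today the result also follows from the full
conjecture for $\cX$, known by the work of Tsimerman~\cite{Tsimerman} and
Gao~\cite{Gao}. Richard and Yafaev~\cite{RiYa} have recently found another passage from
$\cA$ to $\cX$. These later proofs rest on o-minimality and on estimates for
Galois orbits.

The proof below uses none of these results. Let $Y \subseteq \cX_\CC$ have a dense
set of $R$-special points. After $Y$ is multiplied by a fixed integer, a dimension count
shows that its germ at a general one of these points is preserved by a Frobenius
endomorphism $\varphi$ of the fibre. In Harish-Chandra coordinates $(w,z)$ centred
at the point, with $w$ on the base and $z$ on the fibre, $\varphi$ is linear. By
comparing the $p$-adic and complex sizes of its eigenvalues we see that the
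germ is preserved by all the maps $(w,z) \mapsto (aw,bz)$. A smooth germ with this
property is a product of two linear spaces. The first factor gives a special
subvariety of $\cA$ and the second an abelian subscheme. Beyond textbook
algebraic and analytic geometry, we need only the basic properties of canonical
lifts, moduli spaces and special subvarieties stated in Section~\ref{prelim}.

Several of the ideas are borrowed. The relation between a point and its Frobenius
conjugate in Lemma~\ref{canonical}, and its iteration, are the starting point
of~\cite{Scanlon}. Linearity as a test for being special is the theme
of~\cite{Moonen1, Moonen2}, and to my knowledge the use of Frobenius to pass from
the $p$-adic to the complex picture also originates there. Letting the endomorphisms
of a point act on a germ through it is the local stabilizer principle of Chai and
Oort~\cite{ChOo}. Lemma~\ref{torus} is a standard computation with Serre's Frobenius
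tori (see~\cite{Chi}). The simplification comes from applying these ideas directly to the
complex germ of $Y$, in the base and the fibre at once, so that neither difference
varieties nor an integral model of $Y$ has to be studied.

\section{Preliminaries}
\label{prelim}

Fix $g \geq 1$, $n \geq 3$ and a prime $p \nmid n$. Let $W$ be the ring of Witt
vectors of $k := \FF_p^{\mathrm{alg}}$ and let $R$ be a finite extension of $W$,
embedded in $\CC$. Enlarging $R$ only strengthens the theorem, so we take it to be a
discrete valuation ring. Extend the Frobenius $\sigma$ of $W$ to an automorphism of
$\CC$, and the valuation $v$ of $W$, with $v(p) = 1$, to a valuation of $\CC$. Any
extensions will do.

The fine moduli scheme $\cA$ and its universal abelian scheme $\pi:\cX \to \cA$ are
defined over $\ZZ[\frac1n]$. A point of $\cX$ is a quadruple $(A,\lambda,\eta,P)$
consisting of an abelian scheme of dimension $g$, a principal polarization, a level
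$n$ structure and a point of $A$. Fibrewise multiplication by $M \geq 1$ is a finite
\'etale map $[M]$ of $\cX_\CC$ to itself. Subvarieties are closed and are identified with
their sets of complex points.

We use the following theorem of Serre and Tate (see Chapter V of~\cite{Messing}
or~\cite{Katz}). An ordinary abelian variety of dimension $g$ over $k$ has a unique
lift to an abelian scheme $A$ over $W$ with
$A[p^\infty] \cong (\QQ_p/\ZZ_p)^g \times \mu_{p^\infty}^g$, its \emph{canonical
lift}, and every homomorphism of ordinary abelian varieties lifts to their canonical
lifts. In particular, the dual and the conjugate $A^\sigma$ of a canonical lift are
canonical lifts. Recall also that a homomorphism of abelian schemes over $W$ or $R$
is determined by its reduction.

\begin{definition}
A point $\xi \in \cX(R)$ is \emph{$R$-special} if $\cX_{\pi(\xi)}$ is the base
change to $R$ of a canonical lift and $\xi$ has finite order in it.
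\end{definition}

\begin{remark}
In~\cite{Scanlon} a lift $A$ of an ordinary abelian variety is called canonical if
Frobenius lifts to $A \to A^\sigma$. This is the same notion, over $W$ or over a
$\sigma$-stable $R$. Indeed, by Theorem 2.1 of~\cite{Katz} the condition says that each
Serre-Tate parameter $c$ satisfies $\sigma(c) = c^p$, while
$v(c^p-1) > v(c-1)$ unless $c = 1$.
\end{remark}

We turn to the complex uniformization. Let $\Lambda := \ZZ^{2g}$ with its standard
symplectic form $\omega$, let $V := \Lambda \otimes \QQ$, let $G$ be the group of
symplectic similitudes of $V$, and let $\Gamma \leq \mathrm{Sp}(\Lambda)$ be the
principal congruence subgroup of level $n$. A point $\tau$ of the Siegel space $\fh$ is
a Lagrangian subspace $F_\tau \subseteq V_\CC$ on which the hermitian form
$i\omega(y,\bar y)$ is positive definite. Let $h_\tau(a,b) \in G(\CC)$ act by $a$ on
$\overline{F}_\tau$ and by $b$ on $F_\tau$. Then $J_\tau := h_\tau(i,-i)$ is a complex
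structure on $V_\RR$ which determines $\tau$, and $\omega(\cdot,J_\tau\,\cdot)$ is an
inner product.

Consider the holomorphic vector bundle
$$\fX := \{ (\tau,z) ~|~ \tau \in \fh,\ z \in V_\CC/F_\tau \},$$
which is $\fh \times V_\RR$ as a real vector bundle. The identity component
$G(\RR)^+$ acts on $\fh$ and on $\fX$. Each connected component of $\cA(\CC)$ is the
quotient of $\fh$ by the free action of $\Gamma$. The part of $\cX(\CC)$ above it is
$(\Lambda \rtimes \Gamma) \backslash \fX$, with fibre
$A_\tau := V_\CC/(F_\tau + \Lambda)$ at $\tau$. We write $u$ for both covering maps,
always using the component which carries the subvariety under discussion.

For an algebraic subgroup $H \leq G$ defined over $\QQ$, put
$$\fh_H := \{ \tau \in \fh ~|~ h_\tau(a,b) \in H(\CC) \text{ for all }
a,b \in \CC^\times \}.$$
The image under $u$ of a connected component of $\fh_H$ is a closed irreducible
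algebraic subvariety of $\cA_\CC$. These images are the \emph{special subvarieties}, or
subvarieties of Hodge type (see~\cite{Moonen1} or Section 3 of~\cite{MoOo}).

\begin{definition}
\label{special}
An irreducible subvariety $Y \subseteq \cX_\CC$ is \emph{special} if $S := \pi Y$ is
special and, for some $M \geq 1$, the variety $[M]Y$ is an abelian subscheme of
$\cX_S$. When $S$ is not normal, this means that $[M]Y$ is the image of an abelian
subscheme of $\cX_{S'}$, where $S'$ is the normalization of $S$.
\end{definition}

\begin{remark}
This is Definition 2.4 of~\cite{Scanlon}, where the normalization is not mentioned.
It has to be understood if the definition is to describe, as intended there, the
special subvarieties in the sense of mixed Shimura varieties. In
Section~\ref{shape} we explain why, and we check that our proof gives that form of the
conclusion as well.
\end{remark}

Each $\tau \in \fh$ is the centre of a system of Harish-Chandra coordinates on $\fX$.
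Put $F := F_\tau$ and $L := \overline{F}_\tau$. The Lagrangians transversal to $L$
form a Zariski open subset of the Lagrangian Grassmannian. They are the graphs of the
elements of the vector space
$$N := \{ w \in \mathrm{Hom}(F,L) ~|~ \omega(wy,y') + \omega(y,wy') = 0
\text{ for all } y,y' \in F \}.$$
The hermitian form is negative definite on $L$, and $L$ is orthogonal to $F$. So
this chart contains all of $\fh$, which appears in it as the open unit ball $D$ for the
operator norm. Moreover $L \to V_\CC/F_{\tau'}$ is an isomorphism for every
$\tau' \in \fh$. Thus
$$\fX = D \times L \subseteq N \oplus L,$$
with $(\tau,0)$ at the origin and $L = \Lie A_\tau$. The subgroup of $G(\CC)$ preserving
$F$ and $L$ acts linearly on $N \oplus L$ by
$\rho(\gamma)(w,z) := (\gamma w \gamma^{-1}, \gamma z)$. For real $\gamma$ this is the
given action on $\fX$. Note that
\begin{equation}
\label{scaling}
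\rho(h_\tau(a,b))(w,z) = (ab^{-1}w, az).
\end{equation}

Finally we need the local branches of Hecke correspondences. Let $q$ be a power of $p$.
A \emph{$q$-isogeny} from $x = (A,\lambda,\eta,P)$ to $x' = (A',\lambda',\eta',P')$ is an
isogeny $\psi:A \to A'$ with $\psi^*\lambda' = q\lambda$, $\psi \circ \eta = \eta'$ and
$\psi(P) = P'$. In characteristic zero these are parametrized by a variety $T_q$ over
$\QQ$ whose source and target maps $s,t:T_q \to \cX_\QQ$ are finite \'etale. Indeed,
given $x$ one has to choose a maximal isotropic subgroup of $A[q]$, and given $x'$ one
has to choose such a subgroup of $A'[q]$ and a preimage of $P'$. Hence
$\psi \in T_q(\CC)$ defines an isomorphism of analytic germs
$$\psi_* := t \circ s^{-1} : (\cX_\CC,x) \to (\cX_\CC,x').$$
In words, one deforms $x$ together with the kernel of $\psi$ and then divides by the
kernel. This construction respects composition and commutes with $[M]$.

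Suppose that $\varphi$ is a $q$-isogeny from $u(\tau,0)$ to itself. It acts on
$\Lambda = H_1(A_\tau,\ZZ)$ by an integral matrix in $G(\QQ)$, also written $\varphi$,
which fixes $\tau$, has multiplier $q$, and is congruent to $1$ modulo $n$. This matrix
defines a holomorphic family of $q$-isogenies $u(y) \to u(\varphi y)$ for $y \in \fX$.
Therefore
\begin{equation}
\label{branch}
\varphi_* = \rho(\varphi) \quad \text{in the coordinates centred at } \tau.
\end{equation}

The result to be proved is Theorem 2.6 of~\cite{Scanlon}.

\begin{theorem}[Scanlon]
\label{main}
Every irreducible subvariety $Y \subseteq \cX_\CC$ in which the $R$-special points are
Zariski dense is special.
\end{theorem}

\section{Proof of the main theorem}

We first remove the ramification. Let $B$ be the order of the finite group
$\mu_{p^\infty}(R)$, and let $A$ be a canonical lift. The prime-to-$p$ torsion of $A$ is
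constant, so the splitting of $A[p^\infty]$ gives
$$A(R)_\tors = \Theta(A) \times \mu_{p^\infty}(R)^g,$$
where $\Theta(A) \subseteq A(W)$ is a divisible group which contains $A[n]$ and on which
reduction is injective. Being the largest divisible subgroup of $A(W)_\tors$, it is
respected by homomorphisms and by $\sigma$. Call a point
$(A,\lambda,\eta,P) \in \cX(W)$ \emph{canonical} if $A$ is a canonical lift and
$P \in \Theta(A)$.

\begin{lemma}
\label{canonical}
If $\xi$ is $R$-special, then $[B]\xi$ is canonical. If $x$ is canonical, then a positive
power of $\sigma$ fixes $x$, and there is a $p$-isogeny $\psi_x:x \to \sigma x$ over $W$
such that $p^{-1}\Lie(\psi_x)$ is an isomorphism of $W$-modules.
\end{lemma}

\begin{proof}
Write $\xi = (A_R,\lambda,\eta,P)$ with $A$ a canonical lift. The reduction of $\lambda$
lifts over $W$, and this lift must be $\lambda$. The point $BP$ and the values of
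$\eta$ lie in $\Theta(A)$. So $[B]\xi$ is canonical.

Now let $x = (A,\lambda,\eta,P)$ be canonical. Homomorphisms between reductions lift, and
identities between homomorphisms or between points of $\Theta$ can be checked after
reduction. Thus a canonical point is determined by its reduction. The points $\sigma^r x$
are canonical and the reduction of $x$ is defined over a finite field, so
$\sigma^r x = x$ for some $r \geq 1$. For the same reason the lift
$\psi_x:A \to A^\sigma$ of the relative Frobenius is a $p$-isogeny $x \to \sigma x$. The
lift $\psi'$ of the Verschiebung satisfies $\psi'\psi_x = p$. Since the Verschiebung of an
ordinary abelian variety is \'etale, $\Lie(\psi')$ is an isomorphism.
\end{proof}

A dimension count turns this relation between points into a symmetry of germs.

\begin{lemma}
\label{germ}
Let $Y \subseteq \cX_\CC$ be irreducible with a Zariski dense set of canonical points. For
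each canonical $x \in Y$ outside some proper subvariety of $Y$ there are $q = p^r > 1$
and a $q$-isogeny $\varphi_x:x \to x$ such that $(\varphi_x)_*$ maps the germ $(Y,x)$
into itself and every eigenvalue of $\Lie(\varphi_x)$ has valuation $r$.
\end{lemma}

\begin{proof}
Let $C$ run through the irreducible components of $s^{-1}Y \subseteq T_p(\CC)$ which
are not contained in $t^{-1}(\sigma Y)$. The finitely many subvarieties
$s(C \cap t^{-1}(\sigma Y))$ have dimension less than $\dim Y$. Take a canonical
$x \in Y$ outside them. Since $\psi_x$ lies in $t^{-1}(\sigma Y)$, it lies on no such
$C$. That is, every component of $s^{-1}Y$ through $\psi_x$ is contained in
$t^{-1}(\sigma Y)$.

This is an algebraic statement and $s,t$ are defined over $\QQ$, so we may apply
$\sigma^j$ to it. We find that $(\sigma^j\psi_x)_*$ maps the germ
$(\sigma^jY,\sigma^jx)$ into $(\sigma^{j+1}Y,\sigma^{j+1}x)$ for every $j$.

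The canonical points are rational over the field
$\bigcup_{r \geq 1} \mathrm{Fix}(\sigma^r)$. Hence $Y$ is defined over this field, and
so over some $\mathrm{Fix}(\sigma^r)$. Choose $r \geq 1$ with $\sigma^rY = Y$ and
$\sigma^rx = x$, and set
$$\varphi_x := (\sigma^{r-1}\psi_x) \circ \cdots \circ (\sigma\psi_x) \circ \psi_x.$$
Then $(\varphi_x)_*$ maps $(Y,x)$ into itself. By Lemma~\ref{canonical},
$p^{-r}\Lie(\varphi_x)$ lies in $\mathrm{GL}_g(W)$, so its eigenvalues have valuation
zero.
\end{proof}

Let $Y$ be as in Theorem~\ref{main}. By Definition~\ref{special} it is enough to show
that $[B]Y$ is special, so we assume from now on that the canonical points are dense in
$Y$. Put $S := \pi Y$. Let $\Sigma$ be the set of points $x$ as in Lemma~\ref{germ} such
that $Y$ is smooth at $x$, $S$ is smooth at $\pi(x)$, and $Y \to S$ is a submersion at
$x$. By generic smoothness $\Sigma$ is Zariski dense in $Y$.

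The irreducible components of the analytic set $u^{-1}S \subseteq \fh$ are the closures
of the connected components of the preimage of the smooth locus of $S$. That locus is
connected, so $\Gamma$ permutes them transitively and each of them maps onto $S$. Fix one
component $\tS$. For each $x \in \Sigma$ choose $\tau_x \in \tS$ above $\pi(x)$, and use
it to regard $\varphi_x$ as an element of $G(\QQ)$ fixing $\tau_x$.

\begin{lemma}
\label{torus}
For $x \in \Sigma$, the Zariski closure of $\varphi_x^{\ZZ}$ in $G(\CC)$ contains
$h_{\tau_x}(a,b)$ for all $a,b \in \CC^\times$.
\end{lemma}

\begin{proof}
Let $F$ and $L$ be the subspaces attached to $\tau_x$. Since $\varphi_x$ multiplies a
definite hermitian form on $L$ by $q = p^r$, it has an eigenbasis in $L$, with eigenvalues
$\alpha_1,\ldots,\alpha_g$ of absolute value $\sqrt q$. On the conjugate basis of $F$ its
eigenvalues are $\bar\alpha_j = q/\alpha_j$. By Lemma~\ref{germ} we have
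$v(\alpha_j) = r$, and hence $v(\bar\alpha_j) = 0$.

The closure of $\varphi_x^\ZZ$ is the subgroup of the diagonal torus cut out by the
characters which are trivial on $\varphi_x$. Such a character is a relation
$\prod_j \alpha_j^{m_j}\bar\alpha_j^{m'_j} = 1$. Taking valuations gives $\sum m_j = 0$,
and then taking absolute values gives $\sum m'_j = 0$. So the character is trivial on
$h_{\tau_x}(a,b)$.
\end{proof}

We come to the main step.

\begin{proposition}
\label{linear}
Let $x \in \Sigma$ have order $M$ in its fibre. In the coordinates centred at $\tau_x$
there are linear subspaces $N' \subseteq N$ and $L' \subseteq L$, with
$\dim N' + \dim L' = \dim Y$, such that
$$\tS = D \cap N' \qquad \text{and} \qquad u(\tS \times L') \subseteq [M]Y.$$
Moreover $\varphi_x\tS = \tS$.
\end{proposition}

\begin{proof}
The \'etale map $[M]$ takes the germ $(Y,x)$ to a smooth germ at $u(\tau_x,0)$. Lift
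that germ to a germ $\fY$ at the origin of $N \oplus L$. By Lemma~\ref{germ}
and~\eqref{branch}, $\rho(\varphi_x)$ maps $\fY$ into itself, and hence onto itself.

Let $I$ be the ideal of $\fY$ in the local ring $(\cO,\fm)$ of convergent power series.
By Krull's theorem $I = \bigcap_j (I + \fm^j)$. Since $\mathrm{GL}(N \oplus L)$ acts
algebraically on each of the finite dimensional spaces $\cO/\fm^j$, the stabilizer of
$I$ is Zariski closed. By Lemma~\ref{torus} and~\eqref{scaling} it therefore contains all
the maps
$$(w,z) \mapsto (aw,bz), \qquad a,b \in \CC^\times.$$
Taking $a = b$ shows that each $(I + \fm^j)/\fm^j$ is graded by degree. So the linear term
of any element of $I$ lies in every $I + \fm^j$, and thus in $I$. This says that $\fY$ is
contained in its tangent space. As $\fY$ is smooth, it is the germ of that space. Taking
$a \neq b$ shows that the space has the form $N' \oplus L'$.

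The set $D' := D \cap N'$ is convex, so $u(D' \times L') \subseteq [M]Y$ by analytic
continuation. Since $Y \to S$ is a submersion at $x$, the germ of $u^{-1}S$ at $\tau_x$
is that of $D'$. As $D'$ is a closed connected submanifold of $\fh$, it is the only
component of $u^{-1}S$ through $\tau_x$. Hence $D' = \tS$. Finally, $\varphi_x$ preserves
both $D$ and $N'$.
\end{proof}

To identify the base we need one more piece of linear algebra.

\begin{lemma}
\label{orbit}
If $H \leq G$ is an algebraic subgroup over $\QQ$ and $\fh_H$ is not empty, then $\fh_H$
is a single orbit of $H(\RR)^+$.
\end{lemma}

\begin{proof}
Clearly $H(\RR)^+$ preserves $\fh_H$. Let $J,J' \in H(\RR)$ be the complex structures of
two points of $\fh_H$, and put $Q := J^{-1}J'$. From $\omega(y,J'y') = \omega(y,JQy')$ we
see that $Q$ is self-adjoint and positive for the inner product $\omega(\cdot,J\,\cdot)$.
For real $c$ the eigenvalues of $Q^c$ satisfy every multiplicative relation satisfied by
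those of $Q$. So $Q^c$ lies in the Zariski closure of $Q^\ZZ$, and this one-parameter group lies in
$H(\RR)^+$. From $J^2 = J'^2 = -1$ we get $JQJ^{-1} = Q^{-1}$, whence
$J' = JQ = Q^{-1/2}JQ^{1/2}$.
\end{proof}

For $Y$ inside the zero section, the next statement is Moonen's theorem.

\begin{proposition}
\label{base}
The subvariety $S \subseteq \cA_\CC$ is special.
\end{proposition}

\begin{proof}
Let $H$ be the Zariski closure of the subgroup of $G(\QQ)$ generated by the $\varphi_x$
for $x \in \Sigma$. It is defined over $\QQ$. Let $\check S$ be the Zariski closure of
$\tS$ in the Lagrangian Grassmannian. By Proposition~\ref{linear}, $H$ preserves
$\check S$, and $\check S \cap \fh = \tS$ because $\tS$ is cut out of $\fh$ by linear
equations in a chart. Thus $H(\RR)^+$ preserves $\tS$.

By Lemma~\ref{torus} every $\tau_x$ lies in $\fh_H$. By Lemma~\ref{orbit}, $\fh_H$ is then
connected and contained in $\tS$. So $u(\fh_H)$ is a special subvariety of $\cA_\CC$ which
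lies in $S$ and contains the Zariski dense subset $\pi\Sigma$. It must be $S$.
\end{proof}

It remains to recognize $L'$ as the Lie algebra of an abelian subscheme.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{linear} at one point of $\Sigma$. Put $Z := [M]Y$ and
$d := \dim L' = \dim Z - \dim S$. Let $U \subseteq S$ be a dense Zariski open set over
which the fibres of $Z$ have dimension $d$. Its preimage $\widetilde U$ in $\tS$ is
connected and dense, being the complement of a proper analytic subset of a connected
manifold.

For $\tau \in \tS$ let $V_\tau \subseteq V_\RR$ correspond to $L'$ under
$V_\RR \cong V_\CC/F_\tau \cong L$. This subspace varies continuously with $\tau$. If
$\tau \in \widetilde U$, then the image of $L'$ in $A_\tau$ is a connected subgroup lying
in a fibre of $Z$. Its Zariski closure is an abelian subvariety of dimension at most $d$
whose Lie algebra contains $L'$, and so equals $L'$. Hence $V_\tau$ is defined over $\QQ$.
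There are only countably many rational subspaces, so $V_\tau$ is constant on
$\widetilde U$ and therefore on $\tS$. Write $V_\tau = V'_\RR$ with $V' \subseteq V$.

We claim that the stabilizer $\Gamma'$ of $\tS$ in $\Gamma$ preserves $V'$. Let
$\gamma \in \Gamma'$ and $\tau \in \widetilde U$. For each $j$ the set
$u(\{\tau\} \times \gamma^jV'_\RR) = u(\{\gamma^{-j}\tau\} \times V'_\RR)$ is a
$d$-dimensional abelian subvariety of $A_\tau$ contained in $Z$. It is thus one of the
finitely many components of the fibre of $Z$, and so $\gamma^mV' = V'$ for some $m \geq 1$.
The ratios of the eigenvalues of $\gamma$ are algebraic integers congruent to $1$ modulo
$n$. No root of unity other than $1$ satisfies this congruence: a power $\zeta$ of it would have
prime order $\ell$, and $n^{\ell-1}$ would divide the norm $\ell$ of $1-\zeta$, although
$n \geq 3$. So $c \mapsto c^m$ is injective, with nonzero derivative, on the spectrum of
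$\gamma$. It follows that $\gamma$ is a polynomial in $\gamma^m$, which proves the claim.

The components of $u^{-1}S$ are smooth and are permuted transitively by $\Gamma$, so the
normalization of $S$ is $S' = \Gamma' \backslash \tS$. By the claim,
$\tS \times L' = \tS \times V'_\RR$ descends to a closed connected complex submanifold
$\cZ \subseteq \cX_{S'}$ which is a smooth family of abelian subvarieties. It lies in the
algebraic set $Z \times_S S'$ and has the same dimension. Hence it is an irreducible
component of that set, and in particular it is algebraic. Thus $\cZ$ is an abelian subscheme
of $\cX_{S'}$. Its image under the finite map to $Z$ is closed and has dimension $\dim Z$,
so it is all of $Z = [M]Y$. Together with Proposition~\ref{base}, this shows that $Y$ is
special.
\end{proof}

\section{Refinements of the result}

The proof of Theorem~\ref{main} is complete. We add a group theoretic form of its
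conclusion and a weakening of its hypothesis.

\subsection{The shape of special subvarieties}
\label{shape}

Keep the notation of the proof. The closed submanifold $\fh_H$ of the connected manifold
$\tS$ maps onto $S$, so it has full dimension and equals $\tS$. Since $V'_\RR$ is stable
under $J_\tau$ for all $\tau \in \tS$, the stabilizer $H'$ of $V'$ in $H$ also satisfies
$\fh_{H'} = \tS$. By Lemma~\ref{orbit},
$$Z = u(\fh_{H'} \times V'_\RR)$$
is the image of an orbit of $(V' \rtimes H')(\RR)^+$, and is the mixed Shimura subvariety
attached to this subgroup of $V \rtimes G$. The variety with which we began is a component of
$[BM]^{-1}Z$. It is therefore special in the sense of~\cite{Pink}.

The following example shows why Definition~\ref{special} refers to the normalization. Let
$g = 2$, write $\Lambda$ as an orthogonal sum $\ZZ^2 \oplus \ZZ^2$, and let $V^{\pm}$ be the
graph of multiplication by $\pm n$. Choose $\beta \in \mathrm{SL}_2(\ZZ)$ congruent to $1$
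modulo $n^2+1$ and to $-1$ modulo $n$. Let $\epsilon$ act trivially on $V^+$ and by $\beta$ on
its orthogonal complement $\{(-ny,y)\}$. The first congruence makes $\epsilon$ integral, and
the second gives $\mathrm{diag}(1,-1)\,\epsilon \in \Gamma$. This element takes $V^+$ to
$V^-$. So the mixed Shimura subvariety swept out by the elliptic curves with homology $V^+$
has, over a product $E \times E$, a fibre containing the graphs of both $[n]$ and $[-n]$. The
two graphs are separated by normalizing the base.

\subsection{Quasi-canonical lifts}

A lift to $R$ of an ordinary abelian variety is \emph{quasi-canonical} if its Serre-Tate
parameters are roots of unity. Remark 2.3 of~\cite{Scanlon} raises the question of whether the
case of such lifts follows formally from the canonical case. The statement is now covered by
the full conjecture, but the formal deduction is short.

\begin{proposition}
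Let $Y \subseteq \cX_\CC$ be irreducible. If the points of $\cX(R)$ which are torsion points
of quasi-canonical lifts are Zariski dense in $Y$, then $Y$ is special in the sense
of~\cite{Pink}.
\end{proposition}

\begin{proof}
Let $\xi \in Y$ be such a point, with fibre $A$. The Serre-Tate parameters of $A$ lie in
$\mu_{p^\infty}(R)$, so they are killed by $B$. By Theorem 2.1 of~\cite{Katz}, multiplication
by $B$ on $A_k$ lifts to an isogeny from $A$ to the canonical lift of $A_k$. This is a
$B^2$-isogeny from $\xi$ to an $R$-special point. The Zariski closure in $T_{B^2}(\CC)$ of
the set of these isogenies has a component $C$ with $s(C) = Y$. The $R$-special points are dense
in $t(C)$, which is therefore special. As $s$ and $t$ are finite, $Y$ is a component of the Hecke
translate $s(t^{-1}(t(C)))$. Components of Hecke translates of special subvarieties are
special~\cite{Pink}.
\end{proof}

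\begin{thebibliography}{99}

\bibitem{Andre} {\sc Y. Andr\'e}, {\bf $G$-functions and geometry}, Aspects of Mathematics
{\bf E13}, Vieweg, Braunschweig, 1989.

\bibitem{ChOo} {\sc C.-L. Chai} and {\sc F. Oort}, Moduli of abelian varieties and
$p$-divisible groups, in {\bf Arithmetic geometry}, Clay Math. Proc. {\bf 8}, Amer. Math. Soc.,
2009.

\bibitem{ChHr} {\sc Z. Chatzidakis} and {\sc E. Hrushovski}, Model theory of difference fields,
\emph{Trans. Amer. Math. Soc.} {\bf 351} (1999), 2997--3071.

\bibitem{Chi} {\sc W. Chi}, $\ell$-adic and $\lambda$-adic representations associated to abelian
varieties defined over number fields, \emph{Amer. J. Math.} {\bf 114} (1992), 315--353.

\bibitem{EdYa} {\sc B. Edixhoven} and {\sc A. Yafaev}, Subvarieties of Shimura varieties,
\emph{Ann. of Math. (2)} {\bf 157} (2003), 621--645.

\bibitem{Gao} {\sc Z. Gao}, Towards the Andr\'e-Oort conjecture for mixed Shimura varieties: the
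Ax-Lindemann theorem and lower bounds for Galois orbits of special points,
\emph{J. Reine Angew. Math.} {\bf 732} (2017), 85--146.

\bibitem{Katz} {\sc N. Katz}, Serre-Tate local moduli, in {\bf Surfaces alg\'ebriques}, Lecture
Notes in Math. {\bf 868}, Springer, 1981, 138--202.

\bibitem{Messing} {\sc W. Messing}, {\bf The crystals associated to Barsotti-Tate groups: with
applications to abelian schemes}, Lecture Notes in Math. {\bf 264}, Springer, 1972.

\bibitem{Moonen1} {\sc B. Moonen}, Linearity properties of Shimura varieties, I,
\emph{J. Algebraic Geom.} {\bf 7} (1998), 539--567.

\bibitem{Moonen2} {\sc B. Moonen}, Linearity properties of Shimura varieties, II,
\emph{Compositio Math.} {\bf 114} (1998), 3--35.

\bibitem{MoOo} {\sc B. Moonen} and {\sc F. Oort}, The Torelli locus and special subvarieties, in
{\bf Handbook of moduli}, Vol. II, International Press, 2013; {\tt arXiv:1112.0933}.

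\bibitem{Oort} {\sc F. Oort}, Canonical liftings and dense sets of CM-points, in
{\bf Arithmetic geometry} (Cortona, 1994), Cambridge Univ. Press, 1997, 228--234.

\bibitem{Pink} {\sc R. Pink}, A combination of the conjectures of Mordell-Lang and Andr\'e-Oort,
in {\bf Geometric methods in algebra and number theory}, Progr. Math. {\bf 235}, Birkh\"auser,
2005, 251--282.

\bibitem{PiRo} {\sc R. Pink} and {\sc D. Roessler}, On Hrushovski's proof of the Manin-Mumford
conjecture, in {\bf Proceedings of the ICM} (Beijing, 2002), Vol. I, 539--546.

\bibitem{RiYa} {\sc R. Richard} and {\sc A. Yafaev}, Hybrid conjecture in a mixed Shimura variety,
preprint, 2026, {\tt arXiv:2604.23376}.

\bibitem{Scanlon} {\sc T. Scanlon}, Local Andr\'e-Oort conjecture for the universal abelian
variety, \emph{Invent. Math.} {\bf 163} (2006), 191--211. References are to the preprint of
September 2004, {\tt arXiv:math/0409066}.

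\bibitem{Tsimerman} {\sc J. Tsimerman}, The Andr\'e-Oort conjecture for $\cA_g$,
\emph{Ann. of Math. (2)} {\bf 187} (2018), 379--390.

\bibitem{Yafaev} {\sc A. Yafaev}, On a result of Moonen on the moduli space of principally
polarised abelian varieties, \emph{Compositio Math.} {\bf 141} (2005), 1103--1108.

\end{thebibliography}
\end{document}
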